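\documentclass[twocolumn,twoside]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\dd{D^*{\bar D}^*}
\def\Im{\,{\rm Im}\,}
\def\Re{\,{\rm Re}\,}
\def\cM{{\cal M}}
\def\cR{{\cal R}}
\def\rb{{\bar\rho}}

\begin{document}
\title{Causality and the Size of Molecular Quarkonium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I discuss what $e^+e^-$ cross sections can tell about the size of a $P$-wave
`molecule', such as the one suspected at the $\dd$ threshold. If the mesons are
free beyond a distance $a$ and the total charm yield does not exceed $\rb$, the
yield $\rho_H$ in one $P$-wave channel obeys
$\int_0^\infty dk\,k^{-2}\ln[\rb/(\rb-\rho_H)]\le\pi a$, whatever resonances and
lighter channels are present. I show that this bound is optimal by constructing
causal amplitudes with prescribed total and exclusive cross sections. The two
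results bracket the smallest radius compatible with given data. An estimate for
$\dd$ gives only 0.1--0.3\,fm, so the observed steep onset does not by itself
require an object of molecular size.
\end{abstract}

\maketitle

\section{Introduction}

The idea that a heavy meson and an antimeson can bind through their light quarks
is fifty years old~\cite{vo}. Its first candidate~\cite{drgg} was the peak in
$e^+e^-$ annihilation just above the $\dd$ threshold, where the vector mesons
take a large share of the cross section although their $P$ wave is barely open.
In his review of molecular quarkonium Voloshin~\cite{mq} took this onset as a
sign of a nearby singularity and put it forward, next to X(3872), as a possible
molecule. He described it by one resonance with a width term
$g_H^2k^3$~\cite{mq,mv5}, and found that a large $g_H$ would produce additional
structure in the lighter channels below the threshold.

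The region has since been scanned~\cite{cleo} and fitted with coupled-channel
amplitudes~\cite{husken,naka,ye} and with final-state
potentials~\cite{sbm}. Such fits determine the parameters of a chosen model.
The general restrictions that follow from causality are of a different kind.
They limit the elastic phase shift and the effective
range~\cite{wigner,hl,el}, which are not measured for $\dd$, or the reduced width
of a given level~\cite{tw,lt}, which presupposes a decomposition into levels. It
is therefore natural to ask what size of the interaction region is required by
the cross sections themselves.

Here I answer this question for interactions of finite range. Let $\rho$ be the
charm contribution to the ratio $R$, and $\rho_H$ its part due to $n$ $P$-wave
channels with a common threshold and c.m. momentum $k$. If the mesons are free at
$r>a$ and $\rho\le\rb$ at all energies, then
\beq
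\int_0^\infty {dk\over k^2}\,\ln{\rb\over\rb-\rho_H}\le n\pi a~.
\label{main}
\eeq
A more general form, Eq.~\ref{gen}, needs no ceiling $\rb$ and covers the narrow
charmonium states. Conversely, let $\rho$ be given at all energies and $\rho_H$
for $0<k\le K$. Under mild regularity conditions they are reproduced exactly by
a causal, time-reversal invariant system of radius $a$ whenever
\beq
\int_0^K {dk\over k^2}\,\ln{\rho\over\rho-\rho_H}< n\pi a~.
\label{conv}
\eeq
The two integrals coincide for $\rho=\rb$, so Eq.~\ref{main} cannot be improved.
Neither statement involves a phase, a pole position or a background.

The method adapts the Bode--Fano theory of broadband matching~\cite{bode,fano}
and Chu's equivalent circuit for a spherical wave~\cite{chu}. What has to be
added to it is explained in Section~\ref{models}. The argument uses the
normalizability of the $P$-wave tail at zero energy, and says nothing about the
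$S$-wave state X(3872).

\section{The Core and the Periphery}

Let $M$ be the meson mass and $W$ the energy above the threshold. I use
$E=k^2=MW$ as the energy variable, and call the $n$ selected channels `heavy'.
Three assumptions are made.

(i) At $r>a$ the heavy channels are not coupled to anything, and their radial
function $u$, an $n$-vector, obeys $-u''+2u/r^2=Eu$.

(ii) The state $\phi$ created by the current has no heavy component at $r>a$.

(iii) The Hamiltonian is self-adjoint and time-reversal invariant, i.e. real in a
suitable basis.

Everything except the heavy pair at $r>a$ is called the core. It includes any
charmonium or four-quark states and the region $r<a$. It also includes all the
other channels at all distances, whether they open above or below the heavy
threshold.

Solve $(H-E)\psi=j\phi$ in the core with a prescribed boundary value
$p=u'(a)+u(a)/a$. The quantities $q=\langle\phi|\psi\rangle$ and $y=u(a)$ are
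linear in $j$ and $p$:
\beq
\begin{pmatrix}q\\ y\end{pmatrix}=\cM\begin{pmatrix}j\\ p\end{pmatrix},\qquad
\cM=\begin{pmatrix}\Pi_0& f^T\\ f&\cR\end{pmatrix}.
\label{resp}
\eeq
This is the $R$ matrix of Wigner and Eisenbud~\cite{we} with one more row for the
current, and it is symmetric by (iii). Integration by parts gives
$\Im(j^*q+p^\dagger y)=\Im E\,\|\psi\|^2_{\rm core}$, so that
\beq
\Im(j^*q+p^\dagger y)\ge0\qquad(\Im E\ge0)~.
\label{pass}
\eeq
Thus $\cM(E)$ is a Herglotz function: it is analytic, with $\Im\cM\ge0$, in the
upper half-plane. Real subtraction constants do not affect this property. From
now on a `core' means any symmetric Herglotz matrix $\cM$. Values at real $E$ are
limits from above, which exist almost everywhere.

The outgoing wave $u\propto e^{ikr}(1/r-ik)$ satisfies $y=-Qp$, where
\beq
Q(E)=-{1\over aE}+{i\over k}~.
\label{Q}
\eeq
The pole in $Q$ is the origin of all the bounds below. Its strength is the
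inverse norm of the zero-energy tail, $\int_a^\infty(a/r)^2dr=a$.

For a general solution at $E>0$ the incoming and outgoing amplitudes can be taken
as $b=-(y+Qp)$ and $b'=b+2ip/k$. The outward flux is
$\Im(y^\dagger p)=k(|b'|^2-|b|^2)/4$. Define
\beq
\gamma=-(\cR+Q)^{-1},\quad g=\gamma f,\quad \Pi=\Pi_0+f^T\gamma f~.
\label{defs}
\eeq
Then Eq.~\ref{resp} gives $p=\gamma b+gj$, and
\beq
q=\Pi j+g^Tb,\quad b'=Sb+{2i\over k}\,gj,\quad S=1+{2i\over k}\,\gamma~.
\label{io}
\eeq
Here $\Pi$ is the polarization operator, and $S$ is the heavy block of the
scattering matrix up to a phase. With a suitable normalization of $\phi$ the
observables are
\beq
\rho=\Im\Pi~,\qquad \rho_H={|g|^2\over k}~,\qquad x={\rho_H\over\rho}~.
\eeq

\section{Absorption at a $P$-Wave Threshold}

The centrifugal barrier limits the absorption of slow mesons by the core. For any
symmetric Herglotz $\cR$,
\beq
\int_0^\infty{dk\over k^2}\,\ln{1\over|\det S|}\le n\pi a~.
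\label{abs}
\eeq
Equality holds, for example, at $\cR=i/k$. The difficulty in the proof is that
the bound states and the lighter channels give $S$ singularities on the positive
imaginary $k$ axis. I show that they can only reduce the integral allowed.

One can first simplify $\cR$. It has the representation~\cite{gt}
\beq
\cR=A+BE+\int\Big[{1\over E'-E}-{E'\over1+E'^2}\Big]d\Sigma(E')
\label{herg}
\eeq
with real symmetric $A$, $B\ge0$ and $d\Sigma\ge0$. Remove the parts of $\Sigma$
at $0<|E'|<1/L$ and at $|E'|>L$. Replace what remains at $E'<0$ by finitely many
point masses with positive definite weights. As $L\to\infty$ and the
discretization is refined, these approximations converge to $\cR$ at almost all
$E>0$. The integrand in Eq.~\ref{abs} is non-negative, so by Fatou's lemma it is
enough to treat the approximations.

For such an $\cR$ put $F=\cR-1/(aE)$, so that
\beq
S=(kF-i)(kF+i)^{-1}~.
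\eeq
The function $d(k)=\det S$ is meromorphic at $\Im k>0$ and near $k=0$ and
$k=\infty$. It obeys $d(-k^*)=d(k)^*$, and $|d|\le1$ on the real axis. At
$k=|k|e^{i\theta}$ with $0<\theta<\pi/2$ one has $\Im(F+i/k)\ge\cos\theta/|k|$,
whence $\|S\|\le1+2/\cos\theta$. Therefore $d$ is regular at $0$ and $\infty$,
has finitely many poles, all on the imaginary axis, and is bounded away from
them. Near the threshold $F=-C/E+O(1)$ with $C\ge1/a$, and so
\beq
d(i\kappa)=1-2\kappa\,{\rm tr}\,C^{-1}+O(\kappa^2),\quad
{\rm tr}\,C^{-1}\le na~.
\label{slope}
\eeq

On the imaginary axis
\beq
d(i\kappa)=\prod_{l=1}^n{\lambda_l(\kappa)-1/\kappa\over
\lambda_l(\kappa)+1/\kappa}~,
\eeq
where $\lambda_l$ are the eigenvalues of the real symmetric matrix
$F(-\kappa^2)$. At the poles of $F$ one has $d=1$. These poles divide the
half-line $\kappa>0$ into intervals, on each of which the $\lambda_l$ can be
chosen analytic (Rellich's theorem~\cite{kato}). They do not increase with
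$\kappa$, since $dF/dE\ge0$, and $\kappa\lambda_l\to+\infty$ at the left end of
every interval.

Consequently each denominator $\lambda_l+1/\kappa$ has at most one zero
$\kappa_m$ in an interval, and this zero is simple. Before reaching it,
$\kappa\lambda_l$ must pass through $+1$. Every zero $\kappa_m$ of a denominator
is thus paired with its own zero $\kappa_m'<\kappa_m$ of a numerator. It follows
that
\beq
\tilde d(k)=d(k)\prod_m{\kappa_m+ik\over\kappa_m-ik}\;
{\kappa_m'-ik\over\kappa_m'+ik}
\eeq
is analytic and bounded at $\Im k>0$, with $|\tilde d|=|d|$ on the real axis. By
Eq.~\ref{slope},
\beq
\lim_{\kappa\to0}{\ln\tilde d(i\kappa)\over-2\kappa}
={\rm tr}\,C^{-1}+\sum_m\Big({1\over\kappa_m}-{1\over\kappa_m'}\Big)\le na~.
\eeq
For a bounded analytic function the logarithm of the modulus does not exceed the
Poisson integral of its boundary values~\cite{garnett}. Hence
\beq
\int_0^\infty{dk\over k^2+\kappa^2}\,\ln{1\over|d(k)|}\le
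-{\pi\over2\kappa}\,\ln|\tilde d(i\kappa)|~,
\eeq
and the limit $\kappa\to0$ gives Eq.~\ref{abs}.

\section{Production in $e^+e^-$ Annihilation}

\subsection{General Inequality}

The matrix $S$ is not measured, and Eq.~\ref{abs} applied to the actual core
says nothing about production. For instance, a resonance decaying only to the
heavy pair has $|\det S|=1$. However Eq.~\ref{abs} holds for \emph{every} core,
including a fictitious one in which the current is strongly coupled to an
absorber. The absorption by such a core is related to the measured yield.

Let $Z(E)$ be any scalar Herglotz function with $\Im Z>0$ at $\Im E>0$, and put
\beq
\Lambda=\Pi+Z~,\qquad \alpha=\Big|1-{2i\rho\over\Lambda}\Big|\le1~.
\eeq
The resulting bound on the branching fraction is
\beq
\int_0^\infty{dk\over k^2}\,\ln{1\over1-x\,(1-\alpha)}\le n\pi a~.
\label{gen}
\eeq
The integrand is taken to be zero where $\rho=0$. Since $\Pi$ is fixed by $\rho$
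through the dispersion relation, only measured quantities and the trial function
$Z$ enter. The integrand is non-negative, so any unmeasured range of $k$ can be
dropped.

To derive Eq.~\ref{gen}, impose $q=-Zj$ in Eq.~\ref{resp}. Then $y=\cR_Zp$ with
$\cR_Z=\cR-ff^T/(\Pi_0+Z)$. This matrix is symmetric. It is also Herglotz, since
Eq.~\ref{pass} gives $\Im(p^\dagger y)\ge|j|^2\Im Z$. According to Eq.~\ref{io}
its scattering matrix is $S_Z=S-2igg^T/(k\Lambda)$. With the notation
\beq
t={g\over\sqrt{k\rho}}~,\qquad |t|^2=x~,\qquad S_0=S-tt^T
\label{s0}
\eeq
this reads $S_Z=S_0+(1-2i\rho/\Lambda)\,tt^T$.

Now consider the original core at real $E>0$, and trade $j$ for a variable $c$
defined by $2ij=c\sqrt{k/\rho}-g^Tb/\rho$. Equation~\ref{io} gives $b'=S_0b+tc$
and $\Im(j^*q)=k(|c|^2-|t^Tb|^2)/4$. Therefore Eq.~\ref{pass} is equivalent to
\beq
|S_0b+tc|^2+|t^Tb|^2\le|b|^2+|c|^2\quad\hbox{for all }b,c~.
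\label{contr}
\eeq
In particular $\|S_0\|\le1$. At $x<1$ the choice $c=t^\dagger S_0b/(1-x)$ yields
\beq
S_0^\dagger\Big(1+{tt^\dagger\over1-x}\Big)S_0\le1-t^*t^T~,
\eeq
and taking determinants one finds $|\det S_0|\le1-x$. This remains true at $x=1$,
where Eq.~\ref{contr} forces $t^\dagger S_0=0$. Finally,
\beq
\det S_Z=\det S_0+\Big(1-{2i\rho\over\Lambda}\Big)\,t^T({\rm adj}\,S_0)\,t~,
\eeq
and the adjugate of a contraction is a contraction. Thus
\beq
|\det S_Z|\le1-x+\alpha x~.
\label{detz}
\eeq
Applying Eq.~\ref{abs} to $\cR_Z$ gives Eq.~\ref{gen}.

\subsection{Bounded Total Cross Section}

If $\rho\le\rb$ on the whole real axis, the once-subtracted dispersion relation
gives $0\le\Im\Pi\le\rb$ in the upper half-plane. One can then take
$Z=2i\rb-\Pi$. This makes $\Lambda=2i\rb$ and $x(1-\alpha)=\rho_H/\rb$, which
proves Eq.~\ref{main}.

The $J/\psi$ and $\psi'$ exceed any useful ceiling. Let $\Pi_V$ be the sum of
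their pole terms and an arbitrary real constant, and let $\rb$ bound the rest of
$\rho$. The choice $Z=2i\rb-\Pi+\Pi_V$ gives $\Lambda=2i\rb+\Pi_V$, and by the
triangle inequality
\beq
x\,(1-\alpha)\ge{\rho_H\over\rb}\,\Big(1-{|\Pi_V|\over2\rho}\Big)~.
\label{narrow}
\eeq
Only the variation of $\Pi_V$ across the measured range is therefore relevant.

As a check, consider a narrow elastic resonance at $k=k_r$, with width $\Gamma$
and peak value $\rb$. For it $\int dW\ln[\rb/(\rb-\rho_H)]=\pi\Gamma$, and
Eq.~\ref{main} with $n=1$ becomes $\Gamma\le2ak_r^3/M$. This is the known limit
for a single $P$-wave level near threshold, with the correct coefficient (cf.
Eq.~\ref{eps} below).

\subsection{Long-Range Forces}

A weaker bound survives if a real potential, e.g. the Coulomb force or the
diagonal part of pion exchange, acts in the heavy channel at $r>a$. Take $n=1$.
Choose an energy $E_0\le0$ at which the exterior equation has a square-integrable
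solution $u_0$ with $u_0(a)=1$, and let $\nu=\int_a^\infty u_0^2\,dr$. Redefine
$p=u'(a)-u_0'(a)u(a)$, and define $Q$ by $y=-Qp$ for the outgoing wave. Then $Q$
is the exterior Green function at $r=r'=a$ with the boundary condition $p=0$. It
is Herglotz and contains the term $\nu^{-1}/(E_0-E)$.

The algebra leading to Eq.~\ref{detz} is unchanged if $1/k$ is replaced by
$\Im Q$. For $\gamma_Z=-1/(\cR_Z+Q)$ it gives
\beq
2\Im Q\,\Im\gamma_Z=1-\Re S_Z\ge x(1-\alpha)~.
\eeq
The function $\gamma_Z$ is Herglotz, and
$\Im\gamma_Z\le1/\Im Q\le\nu\eta$ at $E=E_0+i\eta$. Its Poisson representation at
$\eta\to0$ then implies $\int dE\Im\gamma_Z/(E-E_0)^2\le\pi\nu$, so that
\beq
\int_0^\infty{x\,(1-\alpha)\,dE\over(E-E_0)^2\Im Q}\le2\pi\nu~.
\label{tail}
\eeq
For free motion and $E_0=0$ this is Eq.~\ref{gen} with the logarithm expanded to
first order. Transitions between different channels at $r>a$ are not covered by
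this argument.

\section{Cores of Minimal Radius}

I now prove the converse. Let a spectral function $\rho\ge0$ be prescribed on the
whole real axis, with $\int\rho\,dE/(1+E^2)<\infty$. It may contain narrow states
below the threshold, but should be continuous and bounded away from zero at
$E\ge0$. Let $x$ be prescribed and continuous for $0<k\le K$, with $0<x<1$ and
with a finite nonzero limit of $x/k^3$ at $k\to0$. The claim is that
Eq.~\ref{conv} guarantees the existence of a core with exactly this $\rho$ and
this $x$. The core is assembled from one-channel blocks, which are built in the
spirit of Darlington's network synthesis~\cite{darl}.

\subsection{One Block}

Let $P(E)$ be a non-constant real polynomial, positive at $E\ge0$. Let $\xi(k)$
be an even function such that $\sup\xi<1$, $0<\xi\le{\rm const}\cdot k^2$, and
$\int|\ln\xi|\,dk/(1+k^2)<\infty$. Then for any
\beq
a\ge a_0={1\over\pi}\int_0^\infty{dk\over k^2}\,\ln{1\over1-\xi}
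\label{a0}
\eeq
there is a core with $n=1$, branching fraction $\xi$, and total spectral function
$\rho_1=k/P(k^2)$ above the threshold and zero below it.

To construct it, let $\Pi_1$ be the unsubtracted dispersion integral of $\rho_1$.
Write $P(k^2)=h(k)h(-k)$, where the polynomial $h$ has its zeros at $\Im k<0$ and
$h(-k^*)=h(k)^*$. Let $\tau$ and $S_0$ be the outer functions at $\Im k>0$ with
boundary moduli $|\tau|^2=\xi$ and $|S_0|=1-\xi$, chosen positive on the
imaginary axis. (For an outer function the logarithm of the modulus equals the
Poisson integral of its boundary values~\cite{garnett}.) Both are bounded, as is
the outer function $\tau\,(k+i)/k$. Hence at $\kappa\to0$
\beq
\tau(i\kappa)=O(\kappa)~,\qquad S_0(i\kappa)=1-2\kappa a_0+o(\kappa)~.
\label{small}
\eeq
Define
\beq
g=-{ik\tau\over h}~,\quad S=S_0-\tau^2\,{h(-k)\over h(k)}~,\quad
\gamma={k\,(S-1)\over2i}~.
\eeq
These functions are analytic at $\Im k>0$ and real on the imaginary axis, and $g$
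and $S$ are bounded. At real $k>0$ one has $|g|^2/k=\xi\rho_1$ and $S=S_0+t^2$,
in agreement with Eq.~\ref{s0}. Furthermore Eq.~\ref{contr} holds, because the
matrix $\left(\begin{smallmatrix}0&t\\ t&S_0\end{smallmatrix}\right)$ is a
contraction when $|S_0|=1-|t|^2$.

The core is obtained by inverting Eq.~\ref{defs}:
\beq
\cM=N+\begin{pmatrix}0&0\\0&{1\over aE}\end{pmatrix},\quad
N=\begin{pmatrix}\Pi_1-{g^2\over\gamma}&{g\over\gamma}\\[2pt]
{g\over\gamma}&-{1\over\gamma}-{i\over k}\end{pmatrix}.
\eeq
It remains to verify that $\cM$ is Herglotz. Equation~\ref{contr} ensures
$\Im N\ge0$ at real $k>0$. To pass to complex $k$, form $U=(kN-i)(kN+i)^{-1}$.
Explicitly,
\beq
U=\begin{pmatrix}1&0\\0&S\end{pmatrix}
-{2i\over k\Pi_1+i}\begin{pmatrix}1&g\\ g&g^2\end{pmatrix}.
\eeq
The dispersion integral gives $\Im(k\Pi_1)\ge0$ at $\Im k>0$, so $U$ is analytic
and bounded there. It is a contraction on the real axis, and therefore everywhere
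by the maximum principle. Thus $kN$ is a Herglotz function of $k$.

Since $N$ is real on the imaginary axis, the representation (\ref{herg}) of $kN$
in the variable $k$ has an even measure and no constant term. Consequently
\beq
N=B+\int{d\Sigma(k')\over k'^2-E}~,
\eeq
which is Herglotz in $E$. Its point mass at $E=0$ is the limit of $\kappa^2N$ at
$k=i\kappa\to0$. By Eq.~\ref{small} one has $\gamma=-a_0\kappa^2+o(\kappa^2)$ and
$g=O(\kappa^2)$, while $\Pi_1$ is finite. The point mass is therefore
${\rm diag}(0,1/a_0)$. In $\cM$ it is reduced to ${\rm diag}(0,1/a_0-1/a)$, which
is non-negative by Eq.~\ref{a0}. This completes the construction.

\subsection{Arbitrary Cross Sections}

Let the current feed $n$ such blocks, one for each heavy channel, with spectral
functions $\rho_l=k/P_l$ and branching fractions $\xi_l$. Let it also feed a
decoupled sector of other states with the spectral function
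$\rho-\sum_l\rho_l$. The matrices $\cM$ of these sectors add, and so do their
cross sections. One therefore needs only
\beq
\sum_l\rho_l\le\rho\ \ (k>0)~,\quad
\sum_l\xi_l\rho_l=x\rho\ \ (0<k\le K)~,
\label{need}
\eeq
with $a_0\le a$ for each block.

Denote the integral in Eq.~\ref{conv} by $I$, and divide $(0,K]$ into $n$
intervals, each contributing $I/n$. For a small $\delta$ choose continuous
weights $w_l(k)>0$ with $\sum_l w_l=1$, constant at $k\ge K$. Require
$w_l\le\delta$ at the points of $(0,K]$ farther than $\delta$ from the $l$-th
interval. There are polynomials with $P_l\ge k/(w_l\rho)$ at all $k>0$ and
\beq
{k+\delta\over w_l\rho}\le P_l(k^2)\le{k+\delta\over(1-\delta)\,w_l\rho}
\quad(0\le k\le K)~.
\eeq
Indeed, the Weierstrass theorem gives the strict form of these two inequalities
for $k\le K+1$. Adding a sufficiently high power of $k^2/(K+\frac12)^2$ then
secures the lower bound at larger $k$ without spoiling the upper one at $k\le K$.
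The first condition in Eq.~\ref{need} follows.

Put $v_l=1$ where $w_l>\delta$, and $v_l=\delta$ elsewhere. The second condition
is met by $\xi_l=v_lx\rho/\sum_m v_m\rho_m$, and one has
\beq
v_lx\le\xi_l\le{v_lx\,(1+\delta/k)\over(1-\delta)(1-n\delta)}~.
\eeq
At $k>K$ take $\xi_l=\delta$. For small $\delta$ these functions satisfy the
requirements for a block, and the integrands in Eq.~\ref{a0} are uniformly
bounded on $(0,K]$. By dominated convergence $\limsup_{\delta\to0}a_0\le
I/(n\pi)<a$ for every block, which proves the claim.

The outcome can be stated in terms of $a_{\rm min}$, the infimum of the radii of
all cores that reproduce the given $\rho$ and $x$:
\begin{eqnarray}
n\pi a_{\rm min}&\ge&\sup_Z\int_0^K{dk\over k^2}\,\ln{1\over1-x(1-\alpha)}~,
\nonumber\\
n\pi a_{\rm min}&\le&\int_0^K{dk\over k^2}\,\ln{1\over1-x}~.
\label{two}
\end{eqnarray}
The bounds coincide if $\rho$ is constant on $(0,K]$ and nowhere larger. If one
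knows only $\rho_H$ and a ceiling $\rb>\rho_H$, the minimal radius is thus
exactly the one given by Eq.~\ref{main} restricted to the measured range. For a
varying $\rho$ I have not determined where $a_{\rm min}$ lies between the two
bounds.

It should be noted that the constructed core is causal and conserves
probability, but is not derived from a quark model. The lighter channels enter it
only through their sum. The construction shows what cannot be excluded by $\rho$
and $\rho_H$ alone.

\section{Models}
\label{models}

The amplitudes of Refs.~\cite{mq,mv5} have the denominator
\beq
D(W)=W-W_0+{i\over2}\Big(\Gamma_0+W\sqrt{W/\epsilon}\Big)~,
\label{vol}
\eeq
where $\epsilon=g_H^{-4}M^{-3}$ was expected to lie between 1 and 10\,MeV. Below
the threshold $\Re D$ has a turning point at $W=-16\epsilon/9$, which is
responsible for the structure predicted in the lighter channels.

This expression is not causal. On the real axis $\Im D>0$, and the phase of $D$
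changes from $0$ at $W\to-\infty$ to $\pi/2$ at $W\to+\infty$. It gains a further
$3\pi/2$ on the large upper semicircle. Hence $D$ has exactly one zero at
$\Im W>0$, for any real $W_0$ and positive $\Gamma_0$ and $\epsilon$. This is the
inelastic version of the known negative-norm pole of zero-range $P$-wave
amplitudes~\cite{nishida,bhhp} (see also Ref.~\cite{chen}). Such a pole is
harmless if it is remote, but for $\epsilon=1\,$MeV, $\Gamma_0=50\,$MeV and
$W_0=0$ it lies at $W\approx(-13+14i)\,$MeV.

The causal counterpart is the standard one-level formula~\cite{lt}. Inserting
\beq
\cM={1\over E_1-i\Gamma_1/2-E}\begin{pmatrix}1&s\\ s&s^2\end{pmatrix}
\eeq
in Eq.~\ref{defs} gives $-1/\Pi=E-E_1+i\Gamma_1/2+s^2aE/(1-ika)$. After a
rescaling this becomes
\beq
D(W)=W-W_0+{i\over2}\,\Gamma_0+z\,W\,{ika\over1-ika}~,
\label{one}
\eeq
with $z=s^2a/(1+s^2a)<1$. For a stable level at the threshold $z$ is the
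probability of finding the mesons at $r>a$. At $|k|a\ll1$ one recovers
Eq.~\ref{vol} with $g_H^2=2za/M$, i.e.
\beq
\epsilon={1\over4z^2Ma^2}>4.8\,{\rm MeV}\,\Big({1\,{\rm fm}\over a}\Big)^2~.
\label{eps}
\eeq
The turning point would thus correspond to $|k|a=2/(3z)$, where the expansion
does not apply. In fact it is absent. At $k=i\kappa$ Eq.~\ref{one} gives
\beq
{d\Re D\over dW}=1-z\,{\kappa a\,(3+2\kappa a)\over2\,(1+\kappa a)^2}>0~.
\eeq
A single level therefore produces no structure below the threshold other than
its own peak.

Equation~\ref{eps} and the bounds of Refs.~\cite{wigner,hl,el,tw} restrict the
parameters of a level or of an elastic amplitude. Equation~\ref{gen} restricts
the data directly, and so applies to any number of overlapping levels with any
background. Every fit that satisfies (i)--(iii) must obey it.

The closest earlier results come from electromagnetism. The function in
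Eq.~\ref{Q} describes a capacitor in series with a load, as in Chu's
circuit~\cite{chu}. For a core with no spectrum below the threshold
Eq.~\ref{abs} is Fano's bound~\cite{fano} for this circuit, and related sum rules
for general passive scattering matrices were given recently in Ref.~\cite{han}.
That case does not include $\dd$, which has open channels and bound states below
it. For $n=1$ the pointwise inequality $|S-t^2|\le1-x$ is the extension of
Watson's theorem due to {\L}ukaszuk~\cite{luk,eid}. The steps that I have not
found in the literature are the extension of Eq.~\ref{abs} to an arbitrary
spectrum below threshold, its conversion into Eq.~\ref{gen}, and the converse.

\section{The $\dd$ Threshold}

Near the threshold each charge mode has two $P$ waves, with total spin 0 and 2.
If their sum is measured, $n=2$. If they are separated by the angular
distributions given in Ref.~\cite{mq}, or if one fixed real combination is
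produced, $n=1$. I use $n=1$, which gives the larger radius. The numbers below
are only a rough estimate: the CLEO-c scan~\cite{cleo} is sparse, its exclusive
cross sections are not radiatively corrected, and I neglect the $F$ wave.

The largest value in the scan is $R=4.74$, of which $2.29$ is due to light
quarks, so I take $\rb=2.5$. The range from 4030 to 4200\,MeV corresponds to
$k_1=181\,{\rm MeV}\le k\le K=619\,$MeV. At the measured points in this range the
neutral channel has $\rho_H\ge0.37$ and $x\le0.29$, with $x=0.19$ at $k_1$. I
assume that these limits hold between the points, and that the rise below $k_1$
follows $k^3$. For a fraction equal to $x_1(k/k_1)^3$ below $k_1$ and to $x_2$
above it, the integrals in Eqs.~\ref{main} and \ref{conv} are approximately
\beq
{1\over k_1}\Big({x_1\over2}+{x_1^2\over10}\Big)
+\Big({1\over k_1}-{1\over K}\Big)\ln{1\over1-x_2}~.
\eeq
The lower bound has $x_1=x_2=0.37/2.5$, and the upper one has $x_1=0.19$ and
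$x_2=0.29$. The residues $9\Gamma_{ee}/(2\alpha_{\rm em}^2)$ of the $J/\psi$ and
$\psi'$ poles are about 470 and 190\,MeV. One can then arrange
$|\Pi_V|\lesssim0.15$ over the whole range, so the correction in
Eq.~\ref{narrow} is about 5\% at most. The result is
\beq
0.06\,{\rm fm}\lesssim a_{\rm min}\lesssim0.12\,{\rm fm}
\qquad(D^{*0}{\bar D}^{*0})~.
\eeq
The low-statistics point at 4015\,MeV lies above the $k^3$ curve. Interpolating
linearly through it raises the upper value to about 0.17\,fm.

One can also merge the two charge modes into one isoscalar channel, ignoring
their mass difference as in Ref.~\cite{mq}. Then $\rho_H\ge0.63$ and $x\le0.55$,
with $x=0.32$ at $k_1$, and
\beq
0.11\,{\rm fm}\lesssim a_{\rm min}\lesssim0.26\,{\rm fm}\qquad(\dd)~.
\eeq
Both estimates are far below the molecular scale of about 1\,fm. This does not
exclude a molecule, nor a pole near the threshold. It means that a compact core
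can give the same total and $\dd$ cross sections.

\section{Summary}

Causality and time reversal limit how quickly a $P$-wave channel can take over
the $e^+e^-$ cross section. The limit, Eq.~\ref{gen}, holds for any core of
radius $a$, and in the form of Eq.~\ref{main} it is optimal. Together with the
converse it confines the smallest admissible radius to the range in
Eq.~\ref{two}. Two problems are left open: the exact minimal radius for a varying
total cross section, and the effect of pion exchange between different channels
at $r>a$.

At the $\dd$ threshold the presently measured onset is compatible with a core of
a few tenths of a fermi. The additional subthreshold structure found with the
zero-range formula disappears in its causal one-level version. Because of the
weight $dk/k^2$, the conclusion about the radius could be changed by a large
yield very close to the threshold. A fine scan between 4014 and 4030\,MeV, with
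the spin channels separated, would therefore be the most useful measurement. If
it shows only a smooth $k^3$ rise, evidence for a molecule will have to come from
observables other than these two cross sections.

\begin{thebibliography}{99}
\bibitem{vo} M.~B.~Voloshin and L.~B.~Okun, JETP Lett. {\bf 23}, 333 (1976).
\bibitem{drgg} A.~De~R\'ujula, H.~Georgi and S.~L.~Glashow, Phys. Rev. Lett.
{\bf 38}, 317 (1977).
\bibitem{mq} M.~B.~Voloshin, ``Molecular Quarkonium'', hep-ph/0605063.
\bibitem{mv5} M.~B.~Voloshin, hep-ph/0602233.
\bibitem{cleo} D.~Cronin-Hennessy {\it et al.} (CLEO), Phys. Rev. D {\bf 80},
072001 (2009), arXiv:0801.3418, Tables IV, V and VIII.
\bibitem{husken} N.~H\"usken {\it et al.}, Phys. Rev. D {\bf 109}, 114010 (2024).
\bibitem{naka} S.~X.~Nakamura {\it et al.}, Phys. Rev. D {\bf 112}, 054027
(2025).
\bibitem{ye} Q.~Ye {\it et al.}, Phys. Rev. D {\bf 112}, 016015 (2025).
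\bibitem{sbm} S.~G.~Salnikov, A.~E.~Bondar and A.~I.~Milstein, arXiv:2608.08769.
\bibitem{wigner} E.~P.~Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{hl} H.-W.~Hammer and D.~Lee, Ann. Phys. {\bf 325}, 2212 (2010),
arXiv:1002.4603.
\bibitem{el} S.~Elhatisari and D.~Lee, arXiv:1206.1207.
\bibitem{tw} T.~Teichmann and E.~P.~Wigner, Phys. Rev. {\bf 87}, 123 (1952).
\bibitem{lt} A.~M.~Lane and R.~G.~Thomas, Rev. Mod. Phys. {\bf 30}, 257 (1958).
\bibitem{bode} H.~W.~Bode, {\it Network Analysis and Feedback Amplifier Design}
(Van Nostrand, 1945).
\bibitem{fano} R.~M.~Fano, J. Franklin Inst. {\bf 249}, 57 (1950).
\bibitem{chu} L.~J.~Chu, J. Appl. Phys. {\bf 19}, 1163 (1948).
\bibitem{we} E.~P.~Wigner and L.~Eisenbud, Phys. Rev. {\bf 72}, 29 (1947).
\bibitem{gt} F.~Gesztesy and E.~Tsekanovskii, Math. Nachr. {\bf 218}, 61 (2000).
\bibitem{kato} T.~Kato, {\it Perturbation Theory for Linear Operators}
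(Springer, 1976), Ch.~II.
\bibitem{garnett} J.~B.~Garnett, {\it Bounded Analytic Functions} (Academic
Press, 1981), Ch.~II.
\bibitem{darl} S.~Darlington, J. Math. and Phys. {\bf 18}, 257 (1939).
\bibitem{nishida} Y.~Nishida, Phys. Rev. A {\bf 86}, 012710 (2012).
\bibitem{bhhp} E.~Braaten, P.~Hagen, H.-W.~Hammer and L.~Platter, Phys. Rev. A
{\bf 86}, 012711 (2012).
\bibitem{chen} G.-Y.~Chen, arXiv:2607.25744.
\bibitem{han} N.~Han {\it et al.}, arXiv:2608.10427.
\bibitem{luk} L.~{\L}ukaszuk, Phys. Lett. B {\bf 47}, 51 (1973).
\bibitem{eid} S.~Eidelman and L.~{\L}ukaszuk, Phys. Lett. B {\bf 582}, 27 (2004).
\end{thebibliography}

\end{document}
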